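\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\def\tb{\mathrm{tb}}
\def\TB{\overline{\mathrm{tb}}}
\def\R{\mathbb{R}}
\numberwithin{equation}{section}

\begin{document}
\title{The contact width of alternating knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The contact width $w(K)$ of a knot $K$, introduced by Etnyre and Honda, lies between the maximal Thurston--Bennequin number $\TB(K)$ and $\TB(K)+1$. Finding its value is an open problem, which we solve for alternating knots: $w(K)=\TB(K)$ for every non-trivial alternating knot $K$. The same equality holds for non-trivial $+$adequate knots, and for every cable of an arbitrary knot $K$ whose slope is less than $\TB(K)$. As a consequence we determine the maximal Thurston--Bennequin number and the arc index of all cables of alternating knots.
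\end{abstract}

\maketitle

\section{Introduction}\label{s1}

The contact width $w(K)$ of a knot $K$ in the standard contact $3$-sphere is the supremum of the slopes of the dividing curves on $\partial N$, where $N$ ranges over the solid tori with convex boundary whose core has the knot type of $K$ \cite{EH2005}. Here a curve that runs $p$ times along the Seifert longitude and $q$ times along the meridian has slope $q/p$. For coprime $p\ge 2$ and $q$, this curve is the cable $K_{p,q}$. Etnyre and Honda observed that $\TB(K)\le w(K)\le \TB(K)+1$, where $\TB(K)$ is the maximal Thurston--Bennequin number of $K$. A basic problem in the study of Legendrian cables is to decide when $w(K)=\TB(K)$ \cite{CEM,EH2005,McC}. Equality holds for non-trivial torus knots \cite{EH2005,ELT} and for the figure eight knot \cite{CM}. The Bennequin inequality for cables also gives it when $\TB(K)=2g(K)-1>0$, where $g$ is the genus. It fails for the unknot and for certain slice knots of Yasui \cite{Yasui,McC}. To our knowledge the problem has remained open for alternating knots. We prove that $w(K)=\TB(K)$ for every non-trivial alternating knot. We also prove that $w(K_{p,q})=\TB(K_{p,q})=pq$ for every knot $K$ whenever $q/p<\TB(K)$. The formula $\TB(K_{p,q})=pq$ was obtained in \cite{EH2005} under the assumption that $K$ is uniformly thick.

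The approach comes from Diao's proof of the ropelength conjecture for alternating knots \cite{Diao}, which builds on Rudolph's work \cite{Rudolph}. Diao replaces the knot by a parallel link, adjusts the twisting of this link, and then applies a bound governed by the extreme terms of the Kauffman polynomial. We do the same with $n$ parallel strands and $1/n$ of a full twist, and let $n$ grow. The main point is that the Kauffman bound is sharp for all these parallels, which we verify by constructing rulings.

\section{Parallel links of Legendrian knots}\label{s2}

We represent oriented Legendrian links in $(\R^3,\ker(dz-y\,dx))$ by their fronts in the $xz$-plane. At a crossing, the strand of smaller slope is in front. Hence a crossing is positive if both strands point to the right or both point to the left, and it is negative otherwise. The number $\tb(F)$ of a front $F$ is its writhe minus the number of its right cusps. We always perturb a front slightly so that its cusps and crossings have distinct $x$-coordinates.

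A {\em ruling} of $F$ (an ungraded normal ruling in the sense of \cite{CP,Fuchs}) is a decomposition of $F$ into pairs of paths, called {\em eyes}, with the following properties.

(i) The two paths of an eye are graphs over the same $x$-interval. They begin at the same left cusp, end at the same right cusp, and are otherwise disjoint.

(ii) Different eyes meet only at crossings. At a crossing the two paths either both go straight or both turn. In the second case the crossing is called a {\em switch}.

(iii) Just to the left of a switch, the vertical intervals spanned by the two eyes that meet there are either disjoint or nested.

The number of eyes is the number of right cusps. Over a generic value of $x$, the eyes divide the strands into pairs, and we call the two strands of a pair {\em partners}. To construct a ruling it suffices to name the switches and to follow the pairing from left to right. One must check that partners never cross, that two strands ending at a cusp are partners, and that (iii) holds. Rutherford \cite{Rutherford} proved that a front has a ruling if and only if it attains the upper bound for $\tb$ given by the Kauffman polynomial. In particular,
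\begin{equation}\label{ruled}
\tb(F)=\TB(K)\quad\mbox{if $F$ is a front of $K$ that has a ruling.}
\end{equation}
We call a ruling {\em cyclic} if it has at least as many switches as eyes.

Let $F$ be a front of a knot $K$ and let $t=\tb(F)$. The {\em $n$-copy} $nF$ consists of $n$ nearby vertical translates of $F$, oriented alike and numbered $1,\dots,n$ from the top. Its components are parallel on an annulus and any two have linking number $t$, so $\tb(nF)=n^2t$. Each arc of $F$ becomes a {\em bundle} of $n$ strands, and each crossing of $F$ becomes an $n\times n$ grid of crossings. The only other crossings of $nF$ are near the cusps, where each pair of copies crosses once.

A positive braid word on consecutive strands of a bundle can be inserted into the front, and each of its letters increases $\tb$ by one. If $m\ge1$ is coprime to $n$, inserting $(\sigma_1\cdots\sigma_{n-1})^m$ adds $m/n$ of a right-handed full twist. The result is a front of the cable $K_{n,nt+m}$.

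\begin{lemma}\label{Lemma1}
Suppose that a knot $K$ has a front $F$ with a cyclic ruling, and let $t=\tb(F)$. Then for all coprime $n\ge2$ and $m\ge1$, the cable $K_{n,nt+m}$ also has a front with a cyclic ruling, and
$$
\TB(K_{n,nt+m})=n^2t+m(n-1).
$$
\end{lemma}

\begin{proof}
Let $\rho$ be a cyclic ruling of $F$. Form the graph whose vertices are the eyes of $\rho$ and whose edges are its switches. This graph has no loops by (i), and it has at least as many edges as vertices. Thus it contains a simple cycle $C$, possibly of length two. An eye on $C$ meets exactly two switches of $C$. We say that it is {\em reversed} over the $x$-interval between these two switches. In all other cases we say that an eye is {\em straight}.

We construct a ruling of $nF$. Away from the cusps and crossings of $F$, each eye of $\rho$ determines an upper and a lower bundle. We pair strand $i$ of the upper bundle with strand $i$ of the lower bundle where the eye is straight, and with strand $n+1-i$ where it is reversed. It remains to extend this pairing across the cusps and crossings of $F$.

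Near a cusp of $F$ the eye is straight, so each of the $n$ copies is paired with itself. We use no switches there. The two strands at each cusp of $nF$ are partners. Strands that cross lie on different copies, so they are not partners.

At a crossing of $F$ that is not a switch, we again use no switches. The two bundles belong to different eyes of $\rho$, and they pass through each other with their orders unchanged.

At a switch of $\rho$, let $A_1,\dots,A_n$ be the strands of the descending bundle and $B_1,\dots,B_n$ those of the ascending bundle. Put $\pi(i)=n+1-i$ if the switch belongs to $C$, and $\pi(i)=i$ otherwise. We make the crossing of $A_i$ with $B_{\pi(i)}$ a switch for each $i$, and use no other switch in the grid. Every strand of the grid then contains exactly one switch. So the path entering on $A_i$ leaves on $B_{\pi(i)}$, and the path entering on $B_i$ leaves on $A_{\pi(i)}$. In other words, the two bundles of paths turn as the two paths of $\rho$ do, and the order within each of them is changed by $\pi$. Both eyes therefore change between straight and reversed exactly when the switch belongs to $C$, as required.

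The partners of the paths in this grid lie in two other bundles, so no partners cross in the grid. Each new switch joins one path from each of the two bundles of paths. The two vertical intervals at that switch are thus close to the two intervals at the switch of $\rho$, and (iii) is inherited from $\rho$. This completes the ruling of $nF$.

Now choose a place where some eye is reversed, and insert $(\sigma_1\cdots\sigma_{n-1})^m$ into its upper bundle. The strands $i$ and $i+1$ of this bundle have the partners $n+1-i$ and $n-i$ in the lower bundle, so their vertical intervals are nested. Hence all the inserted crossings can be made switches, which leaves the pairing unchanged.

We have obtained a front of $K_{n,nt+m}$ with a ruling and with $\tb=n^2t+m(n-1)$. The formula follows from (\ref{ruled}). The new ruling has $n$ times as many eyes as $\rho$ and more than $n$ times as many switches, so it is cyclic.
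\end{proof}

The next lemma makes no assumption on $K$. Its fronts use the following {\em $Z$-tangle}, which can be inserted into a bundle of $N$ strands (compare \cite{EH2005}). A left cusp is created below the bundle, and its lower branch continues as the new bottom strand. Its upper branch climbs across the strands $N,N-1,\dots,2$ and then ends in a right cusp together with strand $1$. Topologically, the top strand passes behind the others to the bottom, which is $1/N$ of a left-handed full twist. A $Z$-tangle has $N-1$ negative crossings and one right cusp, so it decreases $\tb$ by $N$.

\begin{lemma}\label{Lemma2}
Let $K$ be any knot and let $J=K_{p,q}$ be a cable with $q/p<\TB(K)$. Then $J$ has a front with $\tb=pq$, and for every even $n\ge 2$,
$$
\TB(J_{n,npq+1})=n^2pq+n-1.
$$
\end{lemma}

\begin{proof}
Let $F$ be a front of $K$ with $\tb(F)=t=\TB(K)$, and put $m=pt-q>0$. Inserting $m$ $Z$-tangles into $pF$ gives a front of $J$ with $\tb=p^2t-pm=pq$.

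Now let $n$ be even and $N=np$. Insert $nm$ consecutive $Z$-tangles into one bundle of $NF$. The resulting link runs $N=np$ times along the longitude of $K$ and $Nt-nm=nq$ times along the meridian. So it consists of $n$ parallel copies of $J$ on the boundary $T$ of a tubular neighborhood of $K$, and consecutive strands of a bundle are neighbors on $T$. Any $n$ consecutive strands lie on different components. The $n-1$ strips between them extend to an annulus in $T$ that contains the whole link. This annulus has core $J$ and framing $pq$.

Just after the $Z$-tangles, insert the word $\sigma_1\cdots\sigma_{n-1}$ on the $n$ strands numbered $n/2+1,\dots,3n/2$. These strands exist because $p\ge2$. By the previous paragraph we get a front $G$ of $J_{n,npq+1}$, and
$$
\tb(G)=N^2t-Nnm+n-1=n^2pq+n-1.
$$
By (\ref{ruled}) it suffices to find a ruling of $G$.

Divide $\{1,\dots,N\}$ into $p$ consecutive blocks of size $n$, and let $\mu$ be the involution that reverses each block. It has no fixed point since $n$ is even, and it commutes with the shift $i\mapsto i-n \pmod N$. We construct a ruling in which strand $i$ of each bundle is the partner of strand $\mu(i)$ of the same bundle.

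First consider $NF$, and fix two copies $i<j=\mu(i)$. Near each cusp of $F$, the lower branch of copy $i$ crosses the upper branch of copy $j$. We make these crossings switches. On the side of such a crossing that faces the cusps, each copy is paired with itself and the two vertical intervals are disjoint. On the other side, the two upper branches are partners, the two lower branches are partners, and the intervals are again disjoint. From there on, each strand is paired with its translate until the next cusp, and translates do not cross along the way. This is a ruling of the union of the two copies. Condition (iii) only involves the two eyes at a switch, so the union of these rulings over all pairs $\{i,\mu(i)\}$ is a ruling of $NF$.

Next suppose that $N$ strands, paired among themselves in any way, enter a $Z$-tangle. Let $j$ be the partner of strand $1$. The climbing branch starts as the partner of the new bottom strand. We make its crossing with strand $j$ the only switch in the tangle. Just before this crossing, one interval runs from strand $j$ up to strand $1$, and the other runs from the climbing branch down to the new bottom strand. They are disjoint, so (iii) holds.

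After the switch the climbing branch is the partner of strand $1$, with which it ends at the right cusp, and the old strand $j$ is the partner of the new bottom strand. No partners cross. The outgoing pairing is therefore the incoming one shifted by $i\mapsto i-1\pmod N$. After $nm$ $Z$-tangles, the pairing $\mu$ is restored.

Finally, we make all crossings of the inserted word switches. Each of them involves two strands $i$ and $i+1$ with $n/2<i<3n/2$, and these are not partners. If $i=n$, their intervals are the first two blocks, which are disjoint. Otherwise both strands lie in the same half of one block, and their intervals are nested. Thus $G$ has a ruling.
\end{proof}

\begin{remark}\label{remark1}
{\em Rulings of Legendrian satellites were studied systematically by Ng and Rutherford \cite{NR}. The idea of pairing parallel strands with each other is found there, as is the principle that a ruling of a satellite can prove that its companion maximizes $\tb$. Cornwell, Ng and Sivek \cite{CNS} constructed rulings of twisted $2$-copies of fronts that have two different rulings, and this is the closest precedent we know for Lemma \ref{Lemma1}. When $K$ is the unknot and $n=2$, Lemma \ref{Lemma2} is a counterpart of Sivek's two-dimensional representations for negative torus knots \cite{Sivek}. For the contact width it is essential that $n$ can be arbitrarily large.}
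\end{remark}

\section{The contact widths of alternating knots}\label{s3}

We use three standard facts about convex tori in the standard contact $3$-sphere \cite{Honda,EH2001,EH2005}.

(a) A Legendrian knot with $\tb=t$ is the core of a solid torus whose boundary is convex with dividing slope $t$.

(b) If a solid torus has convex boundary with dividing slope $r$, then for every rational $r'<r$ it contains a concentric solid torus whose boundary is convex with dividing slope $r'$.

(c) If the boundary of a solid torus is convex with dividing slope $q/p$, then after a perturbation it contains a Legendrian curve of slope $q/p$ whose contact framing is the framing given by the torus. This curve has $\tb=pq$.

\begin{lemma}\label{Lemma3}
Suppose that a knot $J$ has a front with $\tb=t$, and that $\TB(J_{n,nt+1})=n^2t+n-1$ for infinitely many $n$. Then $w(J)=\TB(J)=t$.
\end{lemma}

\begin{proof}
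By (a) we have $t\le\TB(J)\le w(J)$. Suppose that $w(J)>t$. Then $J$ is the core of a solid torus with convex boundary and dividing slope $r>t$. Choose $n\ge 2$ as in the hypothesis with $t+1/n<r$. By (b) and (c), the cable $J_{n,nt+1}$ has a Legendrian representative with $\tb=n(nt+1)=n^2t+n$. This contradicts the hypothesis.
\end{proof}

Recall that a diagram is {\em $+$adequate} if, in the state obtained by giving every crossing its $A$-smoothing, the two arcs at each crossing lie on different circles. A knot is $+$adequate if it has such a diagram. Reduced alternating diagrams and positive diagrams are $+$adequate.

\begin{theorem}\label{MainT}
Every non-trivial alternating knot $K$ satisfies $w(K)=\TB(K)$. More generally, this holds for every non-trivial $+$adequate knot, and for every knot that has a front with a cyclic ruling.
\end{theorem}

\begin{proof}
If $K$ has a front with a cyclic ruling, then Lemma \ref{Lemma1} with $m=1$ shows that the hypothesis of Lemma \ref{Lemma3} holds. Hence $w(K)=\TB(K)$.

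Now let $D$ be a $+$adequate diagram of a non-trivial knot $K$, with $c$ crossings and with $s$ circles in its all-$A$ state. Ng \cite{Ng} for alternating diagrams, and K\'alm\'an \cite{Kalman} in general, constructed a front of $K$ with a ruling whose eyes correspond to the state circles and whose switches correspond to the crossings of $D$. The knot $K$ bounds the state surface, which is connected and is made of $s$ disks and $c$ bands. Since $K$ is non-trivial, this surface is not a disk, so $s-c\le0$. The ruling is therefore cyclic.
\end{proof}

\begin{theorem}\label{NegT}
For every knot $K$ and every cable $K_{p,q}$ with $q/p<\TB(K)$, we have $w(K_{p,q})=\TB(K_{p,q})=pq$.
\end{theorem}

\begin{proof}
By Lemma \ref{Lemma2}, we may apply Lemma \ref{Lemma3} with $J=K_{p,q}$ and $t=pq$.
\end{proof}

Let $K^*$ denote the mirror image of $K$, let $Cr(K)$ be its crossing number, and let $\alpha(K)$ be its arc index. Dynnikov and Prasolov \cite{DP} proved that every knot satisfies
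\begin{equation}\label{arc}
\alpha(K)=-\TB(K)-\TB(K^*).
\end{equation}
For a non-trivial alternating knot it is known that $\alpha(K)=Cr(K)+2$ \cite{BP,MB}. Upper bounds for the arc index of cables were given by Lee and Takioka \cite{LT}. We can now give the exact value when the companion is alternating.

\begin{theorem}\label{CableT}
Let $K$ be a non-trivial alternating knot, and put $t=\TB(K)$ and $t^*=\TB(K^*)$. Then every cable of $K$ satisfies
\begin{eqnarray*}
w(K_{p,q})\ =\ \TB(K_{p,q})&=&pq-\max\{0,\ q-pt\},\\
\alpha(K_{p,q})&=&\max\{p(Cr(K)+2),\ q-pt,\ -q-pt^*\}.
\end{eqnarray*}
\end{theorem}

\begin{proof}
Since $q/p$ is not an integer, $q\ne pt$. If $q<pt$, the first line is Theorem \ref{NegT}. Suppose that $m=q-pt>0$. As in the proof of Theorem \ref{MainT}, $K$ has a front with a cyclic ruling, and this front has $\tb=t$ by (\ref{ruled}). Lemma \ref{Lemma1} gives
$$
\TB(K_{p,q})=p^2t+m(p-1)=pq-m.
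$$
It also shows that $K_{p,q}$ has a front with a cyclic ruling, so $w(K_{p,q})=\TB(K_{p,q})$ by Theorem \ref{MainT}.

The mirror image of $K_{p,q}$ is $(K^*)_{p,-q}$, and $K^*$ is alternating. Applying the first line to both cables and using (\ref{arc}), we get
$$
\alpha(K_{p,q})=\max\{0,\ q-pt\}+\max\{0,\ -q-pt^*\}.
$$
The numbers $q-pt$ and $-q-pt^*$ have the sum $-p(t+t^*)=p(Cr(K)+2)>0$. So at least one of them is positive, and the right side is the largest of these two numbers and their sum.
\end{proof}

\begin{remark}\label{remark2}
{\em A cable is called Legendrian large if $\TB(K_{p,q})>pq$. The first examples are due to Yasui \cite{Yasui}. Theorem \ref{CableT} shows that a non-trivial alternating knot has no such cable. For an arbitrary knot $K$, Chakraborty, Etnyre and Min \cite{CEM} proved that $\TB(K_{p,q})=pq-(q-p\,\TB(K))$ when $q/p>\lceil w(K)\rceil$. Together with Theorem \ref{NegT}, this determines $\TB(K_{p,q})$ for every knot $K$ and every slope outside the interval $(\TB(K),\TB(K)+1)$. In particular, the slope of a Legendrian large cable must lie in this interval.}
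\end{remark}

\begin{remark}\label{remark3}
{\em We have not determined the contact width of all knots. The proof of Lemma \ref{Lemma1} needs a cycle of switches, and some hypothesis of this kind is necessary in view of the unknot and Yasui's examples. Apart from the cables in Theorem \ref{NegT}, our argument does not apply to knots for which the Kauffman bound is not sharp, or to those whose rulings all have fewer switches than eyes.}
\end{remark}

\end{document}
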